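\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lt}{\otimes^{\mathbf L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigskip}

\begin{document}

\title{Infinite projective dimension is undecidable\\ over algebras of Loewy length four}
\author{Claude}
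\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a cluster-tilted algebra, a finite computation tells whether a module has infinite projective dimension. We prove that no such test exists for finite-dimensional algebras in general. Over every field there is a finite-dimensional algebra $\Lambda$ with $\rad^4\Lambda=0$ for which no algorithm decides whether a given finite-dimensional module has infinite projective dimension. The finite projective dimensions of $\Lambda$-modules are not bounded by any computable function of the dimension. In particular, the finitistic dimension conjecture fails in Loewy length four. The exponent four is optimal in all these statements. As an application, the problem is undecidable over endomorphism algebras of $m$-cluster-tilting objects for each $m\geq 3$.
\end{abstract}


\section{Introduction}

Cluster-tilted algebras \cite{BMR} are the endomorphism algebras of cluster-tilting objects in the cluster categories of \cite{BMRRT,CCS}. They are Gorenstein of dimension at most one \cite{KR}, and so is $\End_\C(T)$ for any maximal 1-orthogonal object $T$ of a triangulated category $\C$, see \cite{KZ}. Beaudet, Br\"ustle and Todorov \cite{BBT} determined the modules of infinite projective dimension over these algebras. For an indecomposable object $M$ outside $\add T[1]$, the module $\Hom_\C(T,M)$ is one of them if and only if some non-zero endomorphism of $T[1]$ factors through $M$.

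One would like a criterion of this kind when $T$ is maximal $(m-1)$-orthogonal, that is, $m$-cluster-tilting. For $m\geq3$, every finite-dimensional algebra over an algebraically closed field occurs as $\End_\C(T)$, by a theorem of Ladkani \cite{La}. So the question becomes a general one: {\em is there a finite test for infinite projective dimension over a finite-dimensional algebra?}

The finitistic dimension conjecture \cite{Ba} predicted such a test. If the finite projective dimensions over an algebra are bounded, it is enough to compute a fixed number of syzygies. This works for algebras with $\rad^3=0$, by Green and Zimmermann-Huisgen \cite{GZ}, and for algebras of representation dimension at most three, by Igusa and Todorov \cite{IT}. Counterexamples to the conjecture were announced in 2026: a direct one in \cite{O2}, and one to the Nakayama conjecture, which it implies, in \cite{O1}. Unboundedness alone does not rule out a test, because the finite projective dimensions of the modules of any given dimension are still bounded (see Section \ref{bounds}).

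Our main theorem rules it out. All algebras and modules in it are defined over the prime field of $k$. A sequence of modules $M_n$ is called {\em computable} if an algorithm produces from $n$ the matrices that define $M_n$.

\begin{thm}\label{main}
Let $k$ be a field and $H\subseteq\mathbb N$ a recursively enumerable set. There exist a finite-dimensional $k$-algebra $\Lambda$ with $\rad^4\Lambda=0$ and a computable sequence $M_0,M_1,\ldots$ of finite-dimensional $\Lambda$-modules such that
\[ \pd_\Lambda M_n<\infty \quad\Longleftrightarrow\quad n\in H. \]
In particular, if $H$ is not recursive, then no algorithm decides whether a given module over this one algebra $\Lambda$ has infinite projective dimension.
\end{thm}

By \cite{GZ}, the exponent four cannot be lowered. In the proof, $\pd M_n$ is, up to a bounded factor, the running time of a machine on the input $n$.

Undecidable homological properties of finitely presented graded algebras go back to Anick \cite{An}. Our construction uses several known ideas: finitely presented groups with large centre in the manner of Abels \cite{Ab}, the description of finitely presented algebras as localizations of finite-dimensional ones \cite{NRS}, and the homology of trivial extensions \cite{PR,MY}. The closest earlier work is \cite{O2}, which is cited here from memory. As we recall it, it transports a central idempotent of a group algebra to a complex of bimodules by means of a Verdier quotient, and encodes that complex in a trivial extension. We follow this scheme, but use no result of \cite{O2}. We add two ingredients. The first is a counter with unbounded memory, which makes arbitrary computations possible. The second is a calculus of fractions restricted to modules of Loewy length two, which gives the optimal exponent.

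The last section contains the consequences for finitistic dimension, for simple modules and for $m$-cluster-tilting objects.


\section{Preliminaries}

Modules are finite-dimensional left modules unless stated otherwise. Complexes are graded cohomologically, paths are composed from right to left, and $[x,y]=xyx^{-1}y^{-1}$ in a group.

\begin{defn}
A {\em counter machine} has $r$ counters and a finite set $\Sigma$ of states, among them an initial state $q_0$ and a halting state $h$. Each state $q\neq h$ carries one instruction, of one of two forms:
\begin{itemize}
\item add $1$ to counter $i$ and go to state $q'$;
\item if counter $i$ is positive, subtract $1$ from it and go to $q'$, otherwise go to $q''$.
\end{itemize}
A {\em configuration} is a tuple $(q;n_1,\ldots,n_r)\in\Sigma\times\mathbb N^r$. The {\em running time} $t(n)\in\mathbb N\cup\{\infty\}$ is the number of steps needed to reach the state $h$ from $(q_0;n,0,\ldots,0)$.
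\end{defn}

\begin{thm}[\cite{Mi}]\label{minsky}
For every recursively enumerable set $H\subseteq\mathbb N$ there is a counter machine with $H=\{n\mid t(n)<\infty\}$.
\end{thm}

Let $D$ be a finite-dimensional algebra and $Z$ a $D$-bimodule. The trivial extension $\Lambda=D\ltimes Z$ is the algebra $D\oplus Z$ with $Z^2=0$. We view $D$-modules as $\Lambda$-modules on which $Z$ acts as zero. The next lemma is a form of the dimension formulas in \cite{PR,MY}, and we include its short proof.

\begin{lem}\label{trivial}
Assume that $D$ has finite global dimension $g$, and put $\Phi=Z\Lt_D-$. Let $N$ be a $D$-module and $n\geq0$.
\begin{enumerate}
\item[\rm(a)] If $\Phi^nN=0$, then $\pd_\Lambda N\leq n(g+1)$.
\item[\rm(b)] If $\Phi^nN\neq0$, then $\pd_\Lambda N\geq n$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $\Phi^jN$ has its cohomology in degrees $-jg,\ldots,0$. So it has a projective resolution $P_j$ over $D$ in degrees $-(j+1)g,\ldots,0$. The exact sequence
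$0\to Z\otimes_DP_j\to\Lambda\otimes_DP_j\to P_j\to0$
gives a triangle
\[ \Phi^{j+1}N\longrightarrow\Lambda\otimes_DP_j\longrightarrow\Phi^jN\longrightarrow(\Phi^{j+1}N)[1] \]
in the derived category of $\Lambda$. If $\Phi^nN=0$, then $N$ is an iterated extension of the complexes of projectives $(\Lambda\otimes_DP_j)[j]$ with $j<n$. This proves (a).

Now apply $D\Lt_\Lambda-$ to the triangle. The second map becomes $P_j\to D\Lt_\Lambda P_j$, and the canonical map $D\Lt_\Lambda P_j\to D\otimes_\Lambda P_j=P_j$ is a retraction for it. Hence
\[ D\Lt_\Lambda\Phi^jN\;\cong\;\Phi^jN\oplus(D\Lt_\Lambda\Phi^{j+1}N)[1]. \]
By induction, $(\Phi^nN)[n]$ is a direct summand of $D\Lt_\Lambda N$. If it is non-zero, then $\Tor_i^\Lambda(D,N)\neq0$ for some $i\geq n$. This proves (b).
\end{proof}

We also use two standard facts. First, every morphism $L\to V$ in a Verdier quotient $\mathcal D/\K$ is a fraction $g^{-1}f$, where $f:L\to X$ and $g:V\to X$ lie in $\mathcal D$ and the cone of $g$ lies in $\K$. Second, over a finite-dimensional algebra of finite global dimension, every bounded complex is quasi-isomorphic to a bounded complex of injectives which is {\em minimal}, meaning that the differential vanishes on the socle of each term. Morphisms into such a complex in the derived category are represented by chain maps.

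\begin{thm}[\cite{GZ}, see also \cite{IT}]\label{cube}
If $\Lambda$ is a finite-dimensional algebra with $\rad^3\Lambda=0$, then the finite projective dimensions of $\Lambda$-modules are bounded.
\end{thm}

\begin{rem}\label{decidable}
\rm If $b$ is such a bound, then $\pd M=\infty$ exactly when the $b$-th syzygy of $M$ is not projective. This is decided by linear algebra. So each algebra with $\rad^3=0$ admits an algorithm of the kind excluded in Theorem \ref{main}.
\end{rem}


\section{Proof of the main theorem}

We fix a counter machine for $H$ as in Theorem \ref{minsky}. The algebra $\Lambda$ will be given by a quiver with relations, so extension of scalars changes neither its Loewy length nor projective dimensions. We may therefore assume that $k$ is a prime field. Choose a prime $p\neq\operatorname{char}k$ and put $d=p^2$.

\subsection{A finitely presented group has modules which behave as counters.}

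Let $G$ be the group with generators $s,v,\eta,s',v',\eta',\mu$ and the following relations:
\begin{enumerate}
\item[(G1)] each of $s,v,\eta$ commutes with each of $s',v',\eta'$;
\item[(G2)] $\mu$ commutes with $ss'$, with $v'$ and with $\eta$;
\item[(G3)] $\mu v\mu^{-1}=vv'$ and $\mu\eta'\mu^{-1}=\eta^{-1}\eta'$;
\item[(G4)] $(v')^p=1$.
\end{enumerate}
The three parts of the next lemma will give the test, the subtraction and the addition of a counter.

\begin{lem}\label{group}
\begin{enumerate}
\item[\rm(a)] The element $z=[\eta',v']$ is central and $z^p=1$. Thus $\omega=\frac1p(1+z+\cdots+z^{p-1})$ is a central idempotent of $kG$.
\item[\rm(b)] There is an endomorphism $\delta$ of $G$ with $\delta(v)=[s,v]$ and $\delta(v')=[s',v']$ which fixes the other generators.
\item[\rm(c)] Let $Y$ be any $kG$-module, and let $Y^+$ be the direct sum of copies of $Y$ indexed by $(\alpha,\beta)\in\F_p^2$. Write $(y;\alpha,\beta)$ for the element $y$ of the copy $(\alpha,\beta)$. Then $G$ acts on $Y^+$ by
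\begin{align*}
s(y;\alpha,\beta)&=(v^\alpha sy;\alpha,\beta), & s'(y;\alpha,\beta)&=((v')^\beta s'y;\alpha,\beta),\\
v(y;\alpha,\beta)&=(y;\alpha+1,\beta), & v'(y;\alpha,\beta)&=(y;\alpha,\beta+1),\\
\eta(y;\alpha,\beta)&=(\eta y;\alpha,\beta), & \eta'(y;\alpha,\beta)&=(\eta'y;\alpha,\beta),\\
\mu(y;\alpha,\beta)&=(\mu y;\alpha,\alpha+\beta),
\end{align*}
where exponents are taken in $\{0,\ldots,p-1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (G1), the subgroups $G_1=\langle s,v,\eta\rangle$ and $G_2=\langle s',v',\eta'\rangle$ commute.

(a) Conjugating $[\eta',v]=1$ by $\mu$ gives
\[ 1=[\eta^{-1}\eta',vv']=[\eta^{-1},v]\,z. \]
So $z$ lies in $G_1\cap G_2$, and therefore commutes with both subgroups. Moreover $\mu z\mu^{-1}=[\eta^{-1}\eta',v']=z$. Hence $z$ is central, and then $z^p=[\eta',(v')^p]=1$.

(b) The relations (G1) are preserved because $\delta(v)\in G_1$ and $\delta(v')\in G_2$. We have $\delta(v)=[ss',v]$ and $\delta(v')=[ss',v']$. So $\mu$ commutes with $\delta(v')$, and
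\[ \mu\,\delta(v)\,\mu^{-1}=[ss',vv']=\delta(v)\delta(v'). \]
It remains to check (G4). The element $w=s'v'(s')^{-1}=(ss')v'(ss')^{-1}$ commutes with $v$ and with $\mu$, hence with $v'=v^{-1}\mu v\mu^{-1}$. Thus $\delta(v')^p=w^p(v')^{-p}=1$.

(c) All seven operators are invertible. The operators $s,v,\eta$ involve only $\alpha$ and elements of $G_1$, while $s',v',\eta'$ involve only $\beta$ and elements of $G_2$. This gives (G1). The operator $ss'$ acts on the copy $(\alpha,\beta)$ by $v^\alpha(v')^\beta ss'$. It commutes with $\mu$ because of (G4) and the identity
\[ \mu\, v^\alpha(v')^\beta ss'=v^\alpha(v')^{\alpha+\beta}ss'\mu \]
in $G$. The operator $\mu v\mu^{-1}$ sends $(y;\alpha,\beta)$ to $(y;\alpha+1,\beta+1)$, as $vv'$ does. The remaining relations are immediate.
\end{proof}

Taking $Y=kG$ in (c), we see that the action on $Y^+=Y^d$ comes from an algebra homomorphism $kG\to\Mat_d(kG)$. We write $Y^-$ for the module obtained from $Y$ by restriction along $\delta$.

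Let $U$ be a finite-dimensional $\F_p$-space with a nilpotent endomorphism $\nu$, a vector $u$ and a linear form $\lambda$. Put $K=k[\zeta]/(1+\zeta+\cdots+\zeta^{p-1})$. Let $Y(U,\nu,u,\lambda)$ be the free $K$-module with basis $\langle x,y\rangle$, for $x,y\in U$, and set
\begin{align*}
s\langle x,y\rangle&=\langle x+\nu x,y\rangle, & s'\langle x,y\rangle&=\langle x,y+\nu y\rangle,\\
v\langle x,y\rangle&=\langle x+u,y\rangle, & v'\langle x,y\rangle&=\langle x,y+u\rangle,\\
\eta\langle x,y\rangle&=\zeta^{\lambda(x)}\langle x,y\rangle, & \eta'\langle x,y\rangle&=\zeta^{\lambda(y)}\langle x,y\rangle,\\
\mu\langle x,y\rangle&=\langle x,x+y\rangle.
\end{align*}
The relations (G1)--(G4) hold since $\nu$ and $\lambda$ are linear. We call this $kG$-module a {\em counter of value $n$} if $\lambda(\nu^ju)=0$ for $0\le j<n$ and $\lambda(\nu^nu)\neq0$.

For example, let $U$ have basis $u_0,\ldots,u_n$ with $\nu u_0=0$ and $\nu u_j=u_{j-1}$ for $j>0$. Let $u=u_n$, and let $\lambda$ be the coefficient of $u_0$. This defines a counter $Y\langle n\rangle$ of value $n$.

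\begin{lem}\label{counter}
Let $Y$ be a counter of value $n$. Then $Y^+$ is a counter of value $n+1$. If $n=0$, then $\omega$ acts on $Y$ as zero. If $n>0$, then $\omega$ acts as the identity and $Y^-$ is a counter of value $n-1$.
\end{lem}

\begin{proof}
Let $Y=Y(U,\nu,u,\lambda)$. Extend $\nu$ and $\lambda$ to $U\oplus\F_pa$ by $\nu a=u$ and $\lambda(a)=0$. Then
\[ (\langle x,y\rangle;\alpha,\beta)\longmapsto\langle x+\alpha a,\,y+\beta a\rangle \]
is an isomorphism from $Y^+$ to $Y(U\oplus\F_pa,\nu,a,\lambda)$, which has value $n+1$. The element $z$ acts on $Y$ as $\zeta^{\lambda(u)}$, which gives the action of $\omega$. Finally, $[s,v]$ and $[s',v']$ translate the two coordinates by $\nu u$. So $Y^-=Y(U,\nu,\nu u,\lambda)$.
\end{proof}

\subsection{One step of the machine is given by an algebra homomorphism.}\label{step}

Let $R=k^\Sigma\otimes k[G^r]$. This is a finitely presented algebra. Denote by $1_q$ the central idempotent belonging to the state $q$, and by $\omega_i$ the idempotent $\omega$ of the $i$-th factor. Every $x\in R$ has a unique expression $x=\sum_q1_qx_q$ with $x_q\in k[G^r]$.

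We write $1$ as a sum of orthogonal central idempotents $f$. To each of them we attach a state $q(f)$ and a unital homomorphism $\psi_f:k[G^r]\to\Mat_d(k[G^r])$, as follows.
\begin{itemize}
\item If the state $q$ adds $1$ to counter $i$, take $f=1_q$ and $q(f)=q'$. Let $\psi_f$ be the homomorphism of Lemma \ref{group}(c) in the $i$-th factor, tensored with the identity in the other factors.
\item If the state $q$ tests counter $i$, take two idempotents. For $f=1_q\omega_i$, let $q(f)=q'$ and $\psi_f(x)=\delta_i(x)I_d$, where $\delta_i$ is $\delta$ applied in the $i$-th factor. For $f=1_q(1-\omega_i)$, let $q(f)=q''$ and $\psi_f(x)=xI_d$.
\item For $f=1_h$, let $q(f)=h$ and $\psi_f(x)=xI_d$.
\end{itemize}
Then
\[ \psi:R\longrightarrow\Mat_d(R),\qquad \psi(x)=\sum_f f\,\psi_f(x_{q(f)}), \]
is a unital algebra homomorphism. For an $R$-module $Y$, let $\Psi Y$ be the space $Y^d$ with $R$ acting through $\psi$.

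We say that $Y$ {\em represents} the configuration $(q;n_1,\ldots,n_r)$ if $1_q$ acts as the identity and $Y$ is a non-zero direct sum of copies of $Y_1\otimes_k\cdots\otimes_kY_r$, where $Y_i$ is a counter of value $n_i$. By Lemma \ref{counter}, exactly one of the idempotents $f$ acts on such a module as the identity, namely the one for the branch taken by the machine. The same lemma then gives the following.

\begin{prop}\label{simulate}
If $Y$ represents a configuration with state different from $h$, then $\Psi Y$ represents the next configuration. \hfill$\Box$
\end{prop}

Put $e=1-1_h$. Let $\varepsilon:R\to k$ be the homomorphism sending $1_h$ and all elements of $G^r$ to $1$, and let $k_\varepsilon$ be the corresponding one-dimensional module. Note that $e$ acts on $k_\varepsilon$ as zero.

\subsection{The step is realized by a thin complex of bimodules.}

After introducing new generators for subwords of the relations, we may present $R$ by generators $x_1,\ldots,x_l$ and finitely many relations
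\begin{equation}\label{quadratic}
\sum_{i,j=0}^l c_{ij}\,x_ix_j=0,\qquad\text{where } x_0=1.
\end{equation}
Let $A$ be the algebra given by the quiver
\[
\xymatrix@C=55pt@R=24pt{
 & 4 & & \\
3\ar[ur]^{\sigma}\ar[dr]_{\tau} & 0\ar[l]_{\theta}\ar[u]_{\gamma}\ar[d]^{\gamma'}\ar[r]^{a_0,\ldots,a_l} & 1\ar[r]^{b_0,\ldots,b_l} & 2\\
 & 5 & & }
\]
with the relations
\[ \tau\theta=0,\qquad b_ia_0=b_0a_i\quad(1\le i\le l),\qquad \sum_{i,j}c_{ij}\,b_ia_j=0, \]
the last one for each relation (\ref{quadratic}). The quiver has no oriented cycle and no path of length three. So $A$ has finite global dimension and $\rad^3A=0$.

Each arrow $\alpha$ receives a label $r_\alpha\in R$:
\[ r_{a_i}=r_{b_i}=x_i,\qquad r_\theta=1-e,\qquad r_\tau=e,\qquad r_\sigma=r_\gamma=r_{\gamma'}=1. \]
The labels satisfy the relations of $A$. So an $R$-module $Y$ gives an $A$-module $\widehat Y$, with $Y$ at every vertex and with $\alpha$ acting as $r_\alpha$.

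\begin{defn}
A bounded complex of finite-dimensional $A$-bimodules is {\em thin} if every composition of three operators vanishes on it, where each operator is the differential, a left multiplication by an arrow, or a right multiplication by an arrow.
\end{defn}

\begin{prop}\label{realize}
There is a thin complex $X$ such that, for every $R$-module $Y$, the complex $X\Lt_A\widehat Y$ has cohomology
\[ H^0\cong\widehat{\Psi(eY)},\qquad H^{-1}\cong(\widehat{k_\varepsilon})^{\oplus d\cdot\dim eY},\qquad H^i=0\ \text{ for } i\neq0,-1. \]
\end{prop}

The proof needs two lemmas. Let $\mathcal D$ be the bounded derived category of finite-dimensional right $A$-modules. For $C\in\mathcal D$, we call $C(Y)=C\Lt_A\widehat Y$ the {\em value} of $C$ at $Y$. Let $\K$ be the thick subcategory of objects whose value is zero at every finite-dimensional $R$-module, and let $\Q=\mathcal D/\K$. Taking the value at $Y$ is a triangle functor on $\Q$. A morphism of $\Q$ is invertible if and only if all its values are invertible, since both conditions say that its cone lies in $\K$.

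Let $P_u=1_uA$, where $1_u$ is the trivial path at the vertex $u$. An arrow $\alpha:u\to w$ defines by left multiplication a map $\alpha:P_u\to P_w$, whose value at $Y$ is $r_\alpha:Y\to Y$. The module $E=P_0$ is simple. It is non-zero in $\Q$, because $E(k_\varepsilon)\neq0$.

\begin{defn}
Let $U$ and $U'$ be semisimple right $A$-modules. A morphism $U\to U'$ in $\Q$ is {\em shallow} if it equals $g^{-1}f$ for module maps
\[ \xymatrix{U\ar[r]^f & L & U'\ar[l]_g} \]
such that $L\rad^2A=0$, the map $g$ is injective, and the cokernel of $g$ lies in $\K$.
\end{defn}

\begin{lem}\label{shallow}
\begin{enumerate}
\item[\rm(a)] Finitely many shallow morphisms with the same target can be written with the same denominator $g$.
\item[\rm(b)] Linear combinations, compositions and matrices of shallow morphisms are shallow.
\item[\rm(c)] The inverse of a shallow automorphism of $E$ is shallow.
\end{enumerate}
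\end{lem}

\begin{proof}
Let $g:U'\to L$ be a denominator as in the definition, and let $U'\to L'$ be any module map with $L'\rad^2A=0$. Their pushout $L''$ is a quotient of $L\oplus L'$, so $L''\rad^2A=0$. The map $L'\to L''$ is injective and has the same cokernel as $g$.

Applied to two denominators, this gives (a), and hence the claim on linear combinations. Applied to the denominator of one morphism and the numerator of the next, it gives the claim on compositions. Module maps between semisimple modules are shallow, so the claim on matrices follows.

For (c), let $g^{-1}f:E\to E$ be invertible. Then $f$ is invertible in $\Q$, hence non-zero, hence injective. Its cokernel is its cone and lies in $\K$. So $f^{-1}g$ is shallow.
\end{proof}

Let $S=P_3/\theta P_0$ be the simple right module at the vertex $3$, and put $V=S^d$.

\begin{lem}\label{action}
There is a unital homomorphism $\chi:R\to\End_\Q(V)$ such that every $\chi(x)$ is shallow, and such that for every $R$-module $Y$ the cohomology of $V(Y)$, with the action induced by $\chi$, is
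\[ H^0\cong\Psi(eY),\qquad H^{-1}\cong k_\varepsilon^{\oplus d\cdot\dim eY},\qquad H^i=0\ \text{ for } i\neq0,-1. \]
\end{lem}

\begin{proof}
We first let $R$ act on $E$. The maps $a_0$ and $b_0$ are invertible in $\Q$, and $b_ia_0=b_0a_i$ gives $a_ia_0^{-1}=b_0^{-1}b_i$. Hence
\[ (a_0^{-1}a_i)(a_0^{-1}a_j)=(b_0a_0)^{-1}b_ia_j. \]
So $x_i\mapsto a_0^{-1}a_i$ respects the relations (\ref{quadratic}) and defines a homomorphism $R\to\End_\Q(E)$. We denote the image of $x\in R$ again by $x$. Its value at $Y$ is the action of $x$ on $Y$. Since $P_1\rad^2A=0$, each $x_i$ is shallow. By Lemma \ref{shallow}, so is each $x\in R$.

The value $S(Y)$ is the complex $1-e:Y\to Y$ in degrees $-1$ and $0$. We identify both of its cohomology spaces with $eY$. There are shallow morphisms between $E$ and $S$ in both directions:
\begin{itemize}
\item The module $L=P_4/\sigma\theta P_0$ has basis $1_4,\sigma,\gamma$, and $L\rad^2A=0$. The map $\sigma$ induces an injection $\bar\sigma:S\to L$ with cokernel $P_4/\sigma P_3\in\K$, and $\gamma$ induces a map $\bar\gamma:E\to L$. So $\phi=\bar\sigma^{-1}\bar\gamma:E\to S$ is shallow. On $H^0$, its value is the projection $Y\to eY$.
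\item The module $P_5$ has basis $1_5,\tau,\gamma'$, and $P_5\rad^2A=0$. Since $\tau\theta=0$, the map $\tau$ induces $\bar\tau:S\to P_5$. The map $\gamma':E\to P_5$ is injective with cokernel in $\K$. So $\phi'=(\gamma')^{-1}\bar\tau:S\to E$ is shallow. On $H^0$, its value is the inclusion $eY\to Y$.
\end{itemize}
The shallow endomorphism $c=e\phi'\phi e+1-e$ of $E$ commutes with $e$. All its values are identity maps, so it is invertible. By Lemma \ref{shallow}, the morphisms
\[ \iota=\phi e:E\to S\qquad\text{and}\qquad\pi=c^{-1}e\phi':S\to E \]
are shallow. They satisfy $\pi\iota=e$, $\iota e=\iota$ and $e\pi=\pi$ in $\Q$.

Apply $\iota$ and $\pi$ diagonally to $E^d$ and $S^d$, and define
\[ \chi(x)=\iota\,\psi(x)\,\pi+\varepsilon(x)(1-\iota\pi). \]
This morphism is shallow. The three identities show that $\iota\pi$ is idempotent, that $\pi(1-\iota\pi)=0$ and that $(1-\iota\pi)\iota=0$. As $e$ is central in $R$, it follows that $\chi$ is a unital homomorphism.

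On $H^0(V(Y))=(eY)^d$, the morphism $\iota\pi$ acts as the identity, and $\chi(x)$ acts as $\psi(x)$. On $H^{-1}(V(Y))$, every morphism factoring through $E^d$ acts as zero, because $H^{-1}(E(Y))=0$. So there $\chi(x)$ acts as $\varepsilon(x)$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{realize}.}
We construct a complex $X_u$ of right $A$-modules for each vertex $u$, together with an isomorphism $g_u:V\to X_u$ in $\Q$. For each arrow $\alpha:u\to w$ we construct a chain map $X_\alpha:X_u\to X_w$ with
\begin{equation}\label{lift}
X_\alpha=g_w\,\chi(r_\alpha)\,g_u^{-1}\quad\text{in }\Q.
\end{equation}
The chain maps will satisfy the relations of $A$ exactly.

\medskip
{\bf Step 1: the source.} Put $X_0=V$, placed in degree zero, and $g_0=1$.

\medskip
{\bf Step 2: the vertices $u=1,3$.} By Lemma \ref{shallow}(a), there is one module $L_u$ with $L_u\rad^2A=0$, and one denominator $g_u:V\to L_u$, such that $\chi(r_\beta)=g_u^{-1}f_\beta$ for all arrows $\beta:0\to u$, with module maps $f_\beta:V\to L_u$. Let $C_u$ be the contractible complex
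\[ \textstyle\bigoplus_\beta V\xrightarrow{\ 1\ }\bigoplus_\beta V \]
in degrees $-1$ and $0$. Put $X_u=L_u\oplus C_u$. Let $X_\beta$ have as components $f_\beta$ and the inclusion of the summand $\beta$ in $C_u^0$. Then (\ref{lift}) holds, and the chain map $(X_\beta)_\beta:\bigoplus_\beta V\to X_u$ is injective.

\medskip
{\bf Step 3: the sinks $w=2,4,5$.} Let $W_w$ be the span of the defining relations of $A$ that end in $w$. It is a subspace, possibly zero, of the span of the paths $\alpha\beta$ of length two from $0$ to $w$. Sending $\alpha\beta\otimes y$ to $X_\beta(y)$ in the summand $\alpha$ defines a chain map
\[ \rho:W_w\otimes_kV\longrightarrow\bigoplus_{\alpha:u\to w}X_u. \]
It is injective by Step 2. So its cokernel $N_w$ is its cone in $\mathcal D$, and hence in $\Q$.

Consider the morphism $\bigoplus_\alpha X_u\to V$ of $\Q$ with components $\chi(r_\alpha)g_u^{-1}$. Its composition with $\rho$ is zero, because $\chi$ is a homomorphism and the labels satisfy the relations of $A$. So it factors through a morphism $N_w\to V$ in $\Q$. Write this morphism as $g_w^{-1}f_w$, with $f_w:N_w\to X_w$ and $g_w:V\to X_w$ in $\mathcal D$. We may take $X_w$ to be a minimal bounded complex of injectives and $f_w$ to be a chain map. Define $X_\alpha$ as the composition $X_u\to N_w\to X_w$. Then (\ref{lift}) holds. The relations ending in $w$ hold exactly, since they already hold in $N_w$.

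\medskip
{\bf Step 4: the cohomology.} The maps $X_\alpha$ turn $X=\bigoplus_uX_u$ into a complex of $A$-bimodules. The $A$-module $H^i(X\Lt_A\widehat Y)$ has the space $H^i(X_u(Y))$ at the vertex $u$. We identify this space with $H^i(V(Y))$ by means of $g_u$. By (\ref{lift}), the arrow $\alpha$ then acts as $\chi(r_\alpha)$. So
\[ H^i(X\Lt_A\widehat Y)\cong\widehat{H^i(V(Y))}, \]
and Lemma \ref{action} gives the stated cohomology.

\medskip
{\bf Step 5: thinness.} Apply three operators to an element of $X_u$. They commute, so we may choose their order. We may assume that at most one of them is the differential.

If $u=0$, the differential and the right multiplications vanish on $X_u$. Three left multiplications vanish because there is no path of length three.

If $u=1$ or $3$, no path of length two starts in $u$. So we may assume that two of the operators are not left multiplications. These two kill $L_u$, where the differential is zero and $L_u\rad^2A=0$. They also kill $C_u$, whose terms are semisimple.

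If $u$ is a sink, all left multiplications vanish on $X_u$. So we may assume that two of the operators are right multiplications. Since $\rad^3A=0$, they map $X_u$ into its socle. The third operator kills the socle, because $X_u$ is minimal.
\hfill$\Box$\bigskip

\subsection{Projective dimension measures the running time.}

Put $F=X\Lt_A-$. Let $Y_n$ be the $R$-module $Y\langle n\rangle\otimes Y\langle0\rangle\otimes\cdots\otimes Y\langle0\rangle$ on which $1_{q_0}$ acts as the identity. It represents $(q_0;n,0,\ldots,0)$. We define
\[ M_n=\widehat{Y_n}. \]
The labels $r_\alpha$ are fixed elements of $R$, and the counters are given by explicit formulas. So the sequence $M_n$ is computable.

\begin{lem}\label{iterate}
For $j\geq0$, we have $F^jM_n\neq0$ if and only if $j\leq t(n)$.
\end{lem}

\begin{proof}
Put $Y^{(j)}=\Psi^jY_n$. By Proposition \ref{simulate}, for $j\le t(n)$ this module represents the configuration reached after $j$ steps. So it is non-zero, and $e$ acts on it as the identity if $j<t(n)$ and as zero if $j=t(n)$. For $j<t(n)$, Proposition \ref{realize} gives a triangle
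\[ J[1]\longrightarrow F\widehat{Y^{(j)}}\longrightarrow\widehat{Y^{(j+1)}}\longrightarrow J[2], \]
where $J$ is a direct sum of copies of $\widehat{k_\varepsilon}$. The same proposition shows that $FJ=0$, because $ek_\varepsilon=0$. Hence $F^2\widehat{Y^{(j)}}\cong F\widehat{Y^{(j+1)}}$, and by induction
\[ F^{j+1}M_n\cong F\widehat{Y^{(j)}}\qquad\text{for } j\leq t(n). \]
By Proposition \ref{realize} again, the right hand side is non-zero for $j<t(n)$ and zero for $j=t(n)$.
\end{proof}

It remains to replace the complex $X$ by a bimodule. Shifting $X$ affects neither thinness nor Lemma \ref{iterate}, so we now assume that $X$ lies in degrees $-\ell,\ldots,0$. Let $B$ be the path algebra of
\[ \ell\longrightarrow\ell-1\longrightarrow\cdots\longrightarrow0 \]
modulo all paths of length two, and put $A'=A\otimes_kB$. Placing $X^{-j}$ at the vertex $j$, and letting the arrows of $B$ act by the differential, we obtain an $A'$-$A$-bimodule $X'$.

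The simple right $B$-module $S_0$ at the vertex $0$ has the projective resolution
\[ 0\to 1_\ell B\to\cdots\to 1_1B\to 1_0B\to S_0\to0. \]
Tensoring it with $A$ over $k$ resolves the $A$-$A'$-bimodule $X''=A\otimes_kS_0$ by bimodules that are projective over $A'$. Applying $-\otimes_{A'}X'$ to this resolution returns the complex $X$. Therefore
\begin{equation}\label{factor}
X''\Lt_{A'}X'\cong X
\end{equation}
in the derived category of $A$-bimodules. We define
\[ D=A\times A',\qquad Z=X'\oplus X'',\qquad \Lambda=D\ltimes Z, \]
and regard $M_n$ as a $\Lambda$-module through the projection $\Lambda\to A$. Theorem \ref{main} follows from the next proposition, since $H=\{n\mid t(n)<\infty\}$.

\begin{prop}\label{time}
The algebra $\Lambda$ satisfies $\rad^4\Lambda=0$, and $\Lambda/\rad\Lambda$ is a product of copies of $k$. There is a constant $\kappa$ such that, for all $n$,
\[ 2\,t(n)\;\leq\;\pd_\Lambda M_n\;\leq\;\kappa\,(t(n)+1). \]
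\end{prop}

\begin{proof}
We have $\rad\Lambda=\rad D\oplus Z$, which gives the claim on $\Lambda/\rad\Lambda$. Since $Z^2=0$,
\[ \rad^4\Lambda=\rad^4D\;\oplus\sum_{i+j=3}(\rad^iD)\,Z\,(\rad^jD). \]
The first summand is zero because $\rad^3A=0$ and $\rad^2B=0$. The contribution of $X'$ to the second is zero because $X$ is thin. The contribution of $X''$ is $\rad^3A\otimes S_0=0$.

The algebra $D$ is given by a quiver without oriented cycles, so it has finite global dimension $g$. Let $\Phi=Z\Lt_D-$. By (\ref{factor}) we have $\Phi^{2j}M_n\cong F^jM_n$. By Lemma \ref{iterate}, this is non-zero exactly for $j\leq t(n)$. Lemma \ref{trivial} now gives both inequalities, with $\kappa=2(g+1)$.
\end{proof}

\begin{rem}
\rm Passing to $\Lambda^{\rm op}$ and to the dual modules gives the same theorem for injective dimension. Also, a module has finite projective dimension exactly when it is zero in the singularity category. So, for $H$ not recursive, no algorithm decides whether two objects of the singularity category of $\Lambda$ are isomorphic.
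\end{rem}


\section{Bounds, simple modules and cluster-tilting objects}

We now draw some consequences of Theorem \ref{main} and Proposition \ref{time}. Even a very small machine shows that Theorem \ref{cube} is sharp.

\bigskip
{\bf Example:} Take one counter and two states $q_0$ and $h$. The instruction at $q_0$ subtracts $1$ and stays at $q_0$ if the counter is positive, and goes to $h$ otherwise. Then $t(n)=n+1$, so
\[ 2n+2\leq\pd_\Lambda M_n<\infty\qquad\text{for all } n. \]
Thus over every field there is an algebra with $\rad^4=0$ and infinite little finitistic dimension.

\bigskip
From now on, $\Lambda$ is the algebra constructed for a set $H$ that is recursively enumerable but not recursive.

\subsection{Bounds}\label{bounds}

For an algebra $\Gamma$ given by a quiver with admissible relations, put
\[ f_\Gamma(N)=\sup\{\pd M\mid \dim M\leq N,\ \pd M<\infty\}. \]
It is well known that this number is finite. Indeed, we may assume that $k$ is algebraically closed. The conditions $\Tor^\Gamma_{j+1}(\Gamma/\rad\Gamma,M)=0$ define an ascending chain of open subsets in each module variety, and such a chain becomes stationary. The finitistic dimension conjecture asserted that $f_\Gamma$ is bounded by a constant.

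\begin{cor}
The function $f_\Lambda$ is not bounded above by any computable function.
\end{cor}

\begin{proof}
Suppose that $f_\Lambda\leq b$ with $b$ computable. By Proposition \ref{time}, every $n\in H$ satisfies $t(n)\leq b(\dim M_n)$. Running the machine for that many steps would decide whether $n\in H$.
\end{proof}

\subsection{Simple modules}

If the algebra is part of the input, it suffices to consider simple modules.

\begin{cor}
No algorithm decides, given a finite-dimensional algebra with $\rad^4=0$ and a simple module over it, whether that module has infinite projective dimension.
\end{cor}

\begin{proof}
Let $\Lambda_n$ be the one-point extension of $\Lambda$ by $M_n$. Its indecomposable projective modules are those of $\Lambda$ and one more, with radical $M_n$ and simple top $S_n$. Since $\Lambda$ acts on $M_n$ through $A$, we have $\rad^3M_n=0$. Hence $\rad^4\Lambda_n=0$, and $\pd S_n=\pd_\Lambda M_n+1$.
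\end{proof}

All the algebras $\Lambda_n$ have infinite global dimension. Our argument does not settle whether finiteness of the global dimension is decidable.

\subsection{Cluster-tilting objects}

We return to the question raised by \cite{BBT}. Let $k$ be algebraically closed and $m\geq3$. Ladkani \cite{La} proved that every finite-dimensional $k$-algebra is the endomorphism algebra of an $m$-cluster-tilting object in an $m$-Calabi-Yau triangulated category.

\begin{cor}
For every $m\geq3$ there are an $m$-Calabi-Yau triangulated category $\C$ and an $m$-cluster-tilting object $T$ in $\C$ with the following property. No algorithm decides, given a morphism in $\add T$ with cone $M$, whether the $\End_\C(T)$-module $\Hom_\C(T,M)$ has infinite projective dimension.
\end{cor}

\begin{proof}
Choose $\C$ and $T$ with $\End_\C(T)\cong\Lambda^{\rm op}$. Then $\Hom_\C(T,-)$ identifies $\add T$ with the category of projective $\Lambda$-modules. A projective presentation of $M_n$ can be computed from $n$, and it corresponds to a morphism $T^1\to T^0$ in $\add T$. Complete this morphism to a triangle
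\[ T^1\longrightarrow T^0\longrightarrow M\longrightarrow T^1[1]. \]
Since $\Hom_\C(T,T^1[1])=0$, we get $\Hom_\C(T,M)\cong M_n$. Now apply Theorem \ref{main}.
\end{proof}

So $m=2$, the case treated in \cite{BBT}, is the only value $m\geq2$ for which an effective criterion can cover all $m$-cluster-tilting objects.


\begin{thebibliography}{BMRRT}

\bibitem[Ab]{Ab} H. Abels, An example of a finitely presented solvable group, in: Homological group theory, London Math. Soc. Lecture Note Ser. 36 (1979), 205--211.

\bibitem[An]{An} D. Anick, Diophantine equations, Hilbert series, and undecidable spaces, Ann. of Math. 122 (1985), 87--112.

\bibitem[Ba]{Ba} H. Bass, Finitistic dimension and a homological generalization of semi-primary rings, Trans. Amer. Math. Soc. 95 (1960), 466--488.

\bibitem[BBT]{BBT} L. Beaudet, T. Br\"ustle and G. Todorov, Projective dimension of modules over cluster-tilted algebras, Algebr. Represent. Theory 17 (2014), 1797--1807.

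\bibitem[BMRRT]{BMRRT} A. Buan, R. Marsh, M. Reineke, I. Reiten and G. Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204 (2006), 572--618.

\bibitem[BMR]{BMR} A. Buan, R. Marsh and I. Reiten, Cluster-tilted algebras, Trans. Amer. Math. Soc. 359 (2007), 323--332.

\bibitem[CCS]{CCS} P. Caldero, F. Chapoton and R. Schiffler, Quivers with relations arising from clusters ($A_n$ case), Trans. Amer. Math. Soc. 358 (2006), 1347--1364.

\bibitem[GZ]{GZ} E. Green and B. Zimmermann-Huisgen, Finitistic dimension of Artinian rings with vanishing radical cube, Math. Z. 206 (1991), 505--526.

\bibitem[IT]{IT} K. Igusa and G. Todorov, On the finitistic global dimension conjecture for Artin algebras, Fields Inst. Commun. 45 (2005), 201--204.

\bibitem[KR]{KR} B. Keller and I. Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi-Yau, Adv. Math. 211 (2007), 123--151.

\bibitem[KZ]{KZ} S. Koenig and B. Zhu, From triangulated categories to abelian categories: cluster tilting in a general framework, Math. Z. 258 (2008), 143--160.

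\bibitem[La]{La} S. Ladkani, Finite-dimensional algebras are $(m>2)$-Calabi-Yau-tilted, arXiv:1603.09709.

\bibitem[MY]{MY} H. Minamoto and K. Yamaura, Homological dimension formulas for trivial extension algebras, J. Pure Appl. Algebra 224 (2020), 106344.

\bibitem[Mi]{Mi} M. Minsky, Computation: finite and infinite machines, Prentice-Hall, 1967.

\bibitem[NRS]{NRS} A. Neeman, A. Ranicki and A. Schofield, Representations of algebras as universal localizations, Math. Proc. Cambridge Philos. Soc. 136 (2004), 105--117.

\bibitem[O1]{O1} OpenAI, A counterexample to Tachikawa's second conjecture, preprint, September 2026, github.com/openai/math.

\bibitem[O2]{O2} OpenAI, preprint on an algebra of infinite little finitistic dimension, 2026 (cited from memory).

\bibitem[PR]{PR} I. Palm\'er and J.-E. Roos, Explicit formulae for the global homological dimensions of trivial extensions of rings, J. Algebra 27 (1973), 380--413.

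\end{thebibliography}

\end{document}
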